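# Gabriyelyan's duality theorem for T-sequences via Dini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriyelyan proved that the Pontryagin dual of a countable abelian group, with the topology determined by a T-sequence, is the subgroup characterized by that sequence, with its Polish topology. We deduce this in a few lines from the definition of the topology and Dini's theorem. We also give short, self-contained proofs of his two accompanying structure theorems.

## 1. The theorem and its known proofs

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to $0$. For a topological abelian group $H$, let $H^\wedge$ be the group of continuous characters, with the topology of uniform convergence on compact sets. The von Neumann radical $\mathbf n(H)$ is the intersection of the kernels of these characters.

Throughout, $X$ is a compact abelian group with a compatible metric $d$, and $A$ is its countable character group. By Pontryagin duality, $X=\operatorname{Hom}(A,\mathbb T)$ with the topology of pointwise convergence. We write the pairing as $x(a)$.

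A sequence $u=(u_n)$ in $A$ defines two topological groups.

**The group $A_u$.** This is $A$ with the finest group topology $\tau_u$ in which $u_n\to0$, namely the supremum of all such topologies. One calls $u$ a *T-sequence* if $\tau_u$ is Hausdorff. In that case $A_u$ is the group denoted $(\widehat X,\mathbf u)$ in [G1].

**The group $G_u$.** The subgroup of $X$ *characterized* by $u$ is
$$s_u(X)=\{x\in X: x(u_n)\to0\}.$$
Let $c_0$ be the Polish group of null sequences in $\mathbb T$ with the supremum metric, denoted $\mathbb T_0^H$ in [G1]. The closed subgroup
$$\Gamma_u=\{(x,z)\in X\times c_0: z_n=x(u_n)\text{ for all }n\}$$
projects bijectively onto $s_u(X)$. This makes $s_u(X)$ a Polish group $G_u$, with metric
$$\rho(x,y)=d(x,y)+\sup_n\|x(u_n)-y(u_n)\|.$$

The main theorem identifies the second group as the dual of the first.

> **Theorem A.** For every sequence $u$ in $A$, we have $A_u^\wedge=G_u$ as topological groups, and $\mathbf n(A_u)=s_u(X)^\perp$.

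For T-sequences this is [G1, Theorem 4]. We use the numbering of the arXiv version.

### Previous proofs

The algebraic part is easy. It follows from the universal property of $\tau_u$, recorded for example by Higasikawa [H, Proposition 2.1]. It has been extended to families of sequences by Gabriyelyan [G3], and to ideal convergence by Außenhofer, Dikranjan and Giordano Bruno [ADG].

The substance of the theorem is that $\rho$-convergence implies uniform convergence on *every* compact subset of $A_u$. I know of two earlier routes to this.

1. The proof in [G1] first assumes that $s_u(X)$ is dense. It presents $A_u$ as a quotient of $(X\times c_0)^\wedge$, using the reflexivity of $c_0$ and the description of its dual from [G2]. A lemma of Protasov and Zelenyuk shows that the quotient map is compact covering, and this map is then dualized. For the general case, the proof factors out the radical, uses that $A_u$ is a hemicompact $k$-space, and applies the open mapping theorem for Polish groups.

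2. A shorter route quotes the Protasov–Zelenyuk description of compact sets ([PZ, 4.1.5]; see also [ADG, §2]). Every compact subset of $A_u$ lies in a set $F+S+\dots+S$, where $F$ is finite and $S=\{0\}\cup\{\pm u_n:n\ge1\}$. The work then lies in that description, whose proof uses an explicit neighbourhood base for $\tau_u$ and an inductive construction of neighbourhoods.

### What is new

The contribution is the proof of Theorem A in Section 2, which I have not found in the literature. It applies the maximality of $\tau_u$ to a whole null sequence of characters at once. It needs no description of the neighbourhoods or compact sets of $A_u$, no duality theory of $c_0$, no Baire category argument, and no reduction to the dense case.

Section 2 is the entire proof. Sections 3 and 4 recover the two structure theorems through which [G1] reaches Theorem A, so that none of their conclusions is lost.

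## 2. Proof of Theorem A

A *seminorm* on $A$ is a function $p:A\to[0,\infty)$ with $p(0)=0$, $p(-a)=p(a)$ and $p(a+b)\le p(a)+p(b)$. The pseudometric $p(a-b)$ defines a group topology in which $p$ is continuous. So, by the definition of $\tau_u$,
$$\text{every seminorm }p\text{ with }p(u_n)\to0\text{ is continuous on }A_u.\tag{$*$}$$

A continuous character $x$ of $A_u$ satisfies $x(u_n)\to0$. Conversely, every $x\in s_u(X)$ is continuous, by $(*)$ applied to $a\mapsto\|x(a)\|$. Thus $A_u^\wedge=s_u(X)$ as groups, and hence $\mathbf n(A_u)=s_u(X)^\perp$.

Finite sets and the set $\{0,u_1,u_2,\dots\}$ are compact in $A_u$. Therefore the identity map $A_u^\wedge\to G_u$ is continuous.

For the inverse map, let $x_j\to0$ in the metrizable group $G_u$, and consider the seminorms
$$p_m(a)=\sup_{j\ge m}\|x_j(a)\|.$$
For any $J$, each of the finitely many $x_j$ with $j<J$ satisfies $x_j(u_n)\to0$. Hence
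$$\limsup_{n\to\infty}p_m(u_n)\le\sup_{j\ge J}\rho(x_j,0).$$
The right side tends to $0$ as $J\to\infty$, so every $p_m$ is continuous by $(*)$.

Since $x_j\to0$ pointwise, the functions $p_m$ decrease pointwise to $0$. By Dini's theorem they converge uniformly on each compact $K\subseteq A_u$. (Indeed, the open sets $\{p_m<\varepsilon\}$ increase and cover $K$, so one of them contains $K$.) As $\|x_m(a)\|\le p_m(a)$, we conclude that $x_m\to0$ in $A_u^\wedge$. ∎

## 3. The description of characterized subgroups

A subgroup is *dually closed* if it is an intersection of kernels of continuous characters. A group is *locally quasi-convex* if it has a base at $0$ consisting of intersections of sets $\{h:\|\chi(h)\|\le\frac14\}$, where the $\chi$ are continuous characters. Put $P=X\times c_0$.

> **Theorem B** ([G1, Theorem 1 and Corollary 1]). Let $G$ be a subgroup of $X$.
>
> 1. Suppose $G$ is dense. Then $G=s_u(X)$ if and only if some dually closed subgroup $L$ of $P$ projects bijectively onto $G$ and satisfies $z_n=x(u_n)$ for all $(x,z)\in L$ and all $n$.
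> 2. $G$ is characterized in $X$ if and only if it is characterized in its closure.
> 3. For every $u$, the Polish group $G_u$ is locally quasi-convex.

The characters of $c_0$ are known [G2]. The following estimate gives all that we need about them. For a sequence $w$ of nonnegative reals, put
$$B_w=\{z\in c_0:\|z_n\|\le w_n\text{ for all }n\}.$$

**Lemma.** *Let $\chi\in c_0^\wedge$ act on the $n$-th coordinate circle as multiplication by $k_n\in\mathbb Z$. If $\|\chi(z)\|\le\frac14$ on $B_w$, then $\sum_n|k_n|w_n\le\frac14$.*

*Proof.* Put $\lambda=\sum_{n\le N}|k_n|w_n$. For $0\le t\le1$, evaluate $\chi$ at
$$(tw_1\operatorname{sgn}k_1,\dots,tw_N\operatorname{sgn}k_N,0,0,\dots)\in B_w.$$
This gives $\|t\lambda\|\le\frac14$ for all $t\in[0,1]$, so $\lambda\le\frac14$. ∎

By continuity, every $\chi\in c_0^\wedge$ satisfies the hypothesis for some constant sequence $w>0$. So only finitely many $k_n$ are nonzero. Since finitely supported sequences are dense in $c_0$, we get $\chi(z)=\sum k_nz_n$.

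The characters of $P$ are therefore the pairs $(a,k)\in A\times\mathbb Z^{(\mathbb N)}$, acting by $(x,z)\mapsto x(a)+\sum k_nz_n$. Define a surjective homomorphism
$$q:P^\wedge\to A,\qquad q(a,k)=a+\sum_n k_nu_n.$$
A character $\chi\in P^\wedge$ takes the value $x(q(\chi))$ at $(x,z)\in\Gamma_u$. Consequently,
$$L^\perp=\ker q\quad\text{for every subgroup }L\subseteq\Gamma_u\text{ with dense projection to }X.\tag{1}$$

*Proof of Theorem B.*

1. The group $\Gamma_u$ is the intersection of the kernels of the characters $(x,z)\mapsto z_n-x(u_n)$. So if $G=s_u(X)$, take $L=\Gamma_u$. Conversely, any $L$ as in the statement lies in $\Gamma_u$, and $L^\perp=\Gamma_u^\perp$ by (1). As $L$ is dually closed, $L=\Gamma_u$, and so $G=s_u(X)$.

2. This part is due to Dikranjan and Kunen [DK]. Let $Y=\overline G$. A sequence characterizing $G$ in $X$ restricts to one characterizing it in $Y$. Conversely, take a sequence characterizing $G$ in $Y$ and extend its terms to characters of $X$. Interleave it with a sequence that lists every element of $Y^\perp$ infinitely often. The latter sequence tends to $0$ exactly at the points of $Y$, so the interleaved sequence characterizes $G$ in $X$.

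3. Every dual group is locally quasi-convex, so this follows from Theorem A. Explicitly, the sets $\{x:\|x(a)\|\le\frac14\text{ for all }a\in K\}$, with $K\subseteq A_u$ compact, form a base at $0$ of the required kind. ∎

## 4. The quotient presentation

> **Theorem C** (the remaining assertions of [G1, Theorem 3]). Suppose $s_u(X)$ is dense in $X$. Then:
>
> 1. $u$ is a T-sequence.
> 2. $q$ induces a topological isomorphism $P^\wedge/\Gamma_u^\perp\to A_u$.
> 3. $A_u$ is a complete hemicompact $k$-space, and every compact subset of $A_u$ is the image under $q$ of a compact set.

*Proof of 1.* By Theorem A, $\mathbf n(A_u)=s_u(X)^\perp=0$. So continuous characters separate points, and $A_u$ is Hausdorff. ∎

*Proof of 2.* By (1), $\ker q=\Gamma_u^\perp$. Let $\sigma$ be the quotient group topology that $q$ induces on $A$. We show that $\sigma=\tau_u$.

Let $e_n\in P^\wedge$ be the character $(x,z)\mapsto z_n$. Dini's theorem, applied to the functions $\sup_{n\ge m}\|z_n\|$, shows that $e_n\to0$ in $P^\wedge$. Hence $u_n=q(e_n)\to0$ in $\sigma$, and $\sigma\subseteq\tau_u$.

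For the reverse inclusion we show that $q:P^\wedge\to A_u$ is continuous. We use the textbook fact that every neighbourhood of $0$ in a topological abelian group contains $\{p<1\}$ for some continuous seminorm $p$ [AT, §3.3].

Given a continuous seminorm $p$ on $A_u$, put $w_n=p(u_n)$. Since $w_n\to0$, the supremum metric induces the product topology on $B_w$, so $B_w$ is compact. The characters $(a,k)$ bounded by $\frac14$ on $X\times B_w$ thus form a neighbourhood of $0$ in $P^\wedge$. For such a character $a=0$, because $\{t:\|t\|\le\frac14\}$ contains no nonzero subgroup. The Lemma then gives
$$p(q(a,k))\le\sum_n|k_n|w_n\le\tfrac14.$$
So $q$ is continuous. ∎

*Proof of 3.* These properties of $A_u$ are due to Protasov and Zelenyuk [PZ]. We include the standard arguments, whose method goes back to Graev's work on free topological groups, and claim no novelty for them.

Call a set $\{0\}\cup\{\pm u_n:n\ge N\}$ a *tail*. Tails are compact, and every neighbourhood of $0$ contains one. For any sequence of tails $(T_i)$, the set
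$$W(T_i)=\bigcup_m(T_1+\dots+T_m)$$
is a neighbourhood of $0$ in $A_u$. Indeed, these sets are symmetric and form a filter base, and $W'=W(T_{2i-1}\cap T_{2i})$ satisfies $W'+W'\subseteq W(T_i)$. So they define a group topology, in which $u_n\to0$.

Write $A$ as an increasing union of finite sets $F_m$, let $S=\{0\}\cup\{\pm u_n:n\ge1\}$, and put
$$K_m=F_m+\underbrace{S+\dots+S}_{m}.$$
The $K_m$ increase and cover $A$. Since $e_n\to0$ and $q(e_n)=u_n$, each $K_m$ equals $q(M_m)$ for some compact $M_m\subseteq P^\wedge$.

*The $k$-space property.* Suppose $C\cap K_m$ is closed for every $m$. Let $a\notin C$, say $a\in F_r$. Starting from $D_0=\{a\}$, we choose tails so that the compact sets
$$D_m=a+T_1+\dots+T_m\subseteq K_{r+m}$$
miss $C$. Given $D_m$, the compact set $(C\cap K_{r+m+1})-D_m$ does not contain $0$. It therefore misses some tail, which we take as $T_{m+1}$. In the end the neighbourhood $a+W(T_i)$ misses $C$. Thus $C$ is closed.

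*Hemicompactness and compact covering.* Suppose a compact set $K$ lies in no $K_m$, and pick $y_m\in K\setminus K_m$. The set of all $y_m$ is infinite and meets each $K_m$ in a finite set. By the preceding paragraph, all its subsets are closed. It is then an infinite closed discrete subset of $K$, which is impossible. So $K\subseteq K_m$ for some $m$, and $K$ is the image of the compact set $M_m\cap q^{-1}(K)$.

*Completeness.* Suppose the completion $\widetilde A$ of $A_u$ contains a point $b\notin A$. As the $K_m$ are compact, there are closed neighbourhoods $V_m$ of $0$ in $\widetilde A$ with
$$b\notin K_m+V_m,\qquad V_{m+1}+V_{m+1}\subseteq V_m.$$
Choose tails $T_m\subseteq V_m$ and put $W=W(T_i)$. Its closure $\overline W$ is a neighbourhood of $0$ in $\widetilde A$, so $b\in a+\overline W$ for some $a\in A$, say $a\in F_m$. But $a+W$ lies in the closed set $K_m+V_m$. Hence $b\in K_m+V_m$, a contradiction. ∎

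## References

[ADG] L. Außenhofer, D. Dikranjan, A. Giordano Bruno, *The Protasov–Zelenyuk topology and ideal convergence*, arXiv:2512.03885.

[AT] A. Arhangel'skii, M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.

[DK] D. Dikranjan, K. Kunen, *Characterizing subgroups of compact abelian groups*, J. Pure Appl. Algebra 208 (2007); arXiv:math/0412327.

[G1] S. S. Gabriyelyan, *On T-sequences and characterized subgroups*, Topology Appl. 157 (2010); arXiv:0902.0723.

[G2] S. S. Gabriyelyan, *Groups of quasi-invariance and the Pontryagin duality*, Topology Appl. 157 (2010).

[G3] S. S. Gabriyelyan, *Pontryagin duality for Abelian s- and sb-groups*, arXiv:1101.2756.

[H] M. Higasikawa, *Non-productive duality properties of topological groups*, arXiv:math/0106103.

[PZ] I. Protasov, E. Zelenyuk, *Topologies on Groups Determined by Sequences*, Mathematical Studies Monograph Series 4, VNTL, Lviv, 1999.
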